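\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dom}{dom}
\newcommand{\han}{\mathfrak{h}_{\mathrm{an}}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\spl}{\mathfrak{s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[Intersections of tall analytic ideals]{Intersections of tall analytic ideals and the Ramsey property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, consistently, $\bb=\spl=\aleph_2$ and yet some $\aleph_1$ tall $F_\sigma$ ideals have no infinite set in common. Thus the intersection number of tall analytic ideals, as well as the cardinal invariant of the Nash-Williams theorem, can be smaller than the cardinal invariant of Ramsey's theorem. We also show that dominating and unsplit reals over every $L[r]$ do not suffice to make all $\Delta^1_2$ sets Ramsey.
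\end{abstract}

\maketitle

By an \emph{ideal} we mean a family of subsets of $\omega$ that is closed under subsets and finite unions, contains the finite sets, and does not contain $\omega$. A family is \emph{tall} if every infinite subset of $\omega$ has an infinite subset in the family. Words such as closed, $F_\sigma$ and analytic refer to the topology of $2^\omega$. We use three standard cardinals (see \cite{blass}):
\begin{itemize}
\item $\bb$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination,
\item $\spl$ is the least size of a family such that every $Y\in[\omega]^\omega$ is \emph{split} by some member $S$ of it, that is, $Y\cap S$ and $Y\setminus S$ are infinite,
\item $\hh$ is the least number of dense open subsets of $([\omega]^\omega,\subseteq^*)$ with empty intersection.
\end{itemize}

The \emph{intersection number} of a class of tall ideals is the least number of its members whose intersection is not tall. Hru\v s\'ak, Mart\'inez-Ranero, Ramos-Garc\'ia and T\'ellez-Nieto \cite{hmrt} showed that it is $\hh$ for meager ideals and $\bb$ for analytic P-ideals. For $F_\sigma$ ideals they showed that it lies between $\hh$ and $\bb$ and consistently differs from each. Later, Greb\'ik and Vidny\'anszky \cite{gv} proved that every tall analytic ideal contains a closed tall family, and hence a tall $F_\sigma$ ideal. So the tall $F_\sigma$, Borel and analytic ideals all have the same intersection number, which we denote by $\han$. This leaves the problem of identifying it (cf.\ \cite{hrusak,hmrt}).

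Ramsey theory suggests an answer. A \emph{clopen partition} is a continuous map $P:[\omega]^\omega\to 2$. An infinite set $Y$ is \emph{homogeneous} if $P$ is constant on $[Y]^\omega$, and \emph{almost homogeneous} if some tail of $Y$ is homogeneous. By the Nash-Williams theorem \cite{nw} the homogeneous sets form a tall family. Blass \cite{blass} proved that, for each $n\geq 2$, the least number of colorings of $[\omega]^n$ with no common almost homogeneous set is $\min\{\bb,\spl\}$, and the same value is obtained for colorings of any one barrier of higher rank \cite{barriers}. It is natural to expect that fewer than $\min\{\bb,\spl\}$ clopen partitions, or tall analytic ideals, can always be handled simultaneously. We show that this is not provable.

\begin{theorem}\label{t:main}
Assume $\mathsf{CH}$. There is a ccc forcing extension in which $\bb=\spl=\mathfrak{c}=\aleph_2$ and
\begin{enumerate}
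\item there are $\aleph_1$ clopen partitions with no common almost homogeneous set,
\item there are $\aleph_1$ tall $F_\sigma$ ideals whose intersection is $[\omega]^{<\omega}$.
\end{enumerate}
In particular, $\han<\min\{\bb,\spl\}$ is consistent with $\mathsf{ZFC}$.
\end{theorem}

We begin by translating the problem into one about iterated limits. The \emph{terms} form the smallest class that contains $0$ and $1$ and every sequence $(t_n)_{n\in\omega}$ of terms. A term is hereditarily countable, so it has countably many subterms and a countable rank. For $Y\in[\omega]^\omega$ let $\val_Y(0)=0$, $\val_Y(1)=1$ and
\[\val_Y\big((t_n)_{n\in\omega}\big)=\lim_{n\in Y}\val_Y(t_n),\]
provided that $\val_Y(t_n)$ is defined for every $n\in\omega$ and the limit exists. If $\val_Y(t)$ is defined, we say that $t$ \emph{converges along} $Y$. It then converges to the same value along every infinite $Y'\subseteq^* Y$.

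Every term $t$ gives a clopen partition $P_t$. If $t\in\{0,1\}$, then $P_t$ is constantly $t$, and otherwise
\[P_t(Z)=P_{t_{\min Z}}(Z\setminus\{\min Z\}).\]
For a clopen partition $P$, let $\cI_P$ consist of the finite unions of sets that are homogeneous or finite. The homogeneous sets are relatively closed in $[\omega]^\omega$, so together with the finite sets they form a $\sigma$-compact family closed under subsets. Therefore $\cI_P$ is either $\mathcal{P}(\omega)$ or a tall $F_\sigma$ ideal.

\begin{lemma}\label{l:terms}
\textup{(a)} If $Y$ is almost homogeneous for $P_u$ for every subterm $u$ of $t$, including $t$, then $t$ converges along $Y$.

\textup{(b)} If $\mathcal{Q}$ is a family of fewer than $\spl$ clopen partitions and $\bigcap_{P\in\mathcal{Q}}\cI_P$ has an infinite member, then $\mathcal{Q}$ has a common almost homogeneous set.
\end{lemma}

\begin{proof}
For (a), we show by induction that $\val_Y(t)$ is the color of the homogeneous tails of $Y$. Let $Y'$ be a tail that is homogeneous for $P_t$ with color $\varepsilon$. For $n\in Y'$ the set $Y'\setminus(n+1)$ is homogeneous for $P_{t_n}$ with color $\varepsilon$, so $\val_Y(t_n)=\varepsilon$.

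For (b), let $X$ be an infinite member of the intersection. For each $P\in\mathcal{Q}$, cover a tail of $X$ by finitely many homogeneous sets. Fewer than $\spl$ sets are used, so some infinite $Y\subseteq X$ is split by none of them. This $Y$ is as required.
\end{proof}

Let the ground model $V$ satisfy $\mathsf{CH}$, so that it contains just $\aleph_1$ terms. By Lemma \ref{l:terms}, it is enough to force $\bb=\spl=\mathfrak{c}=\aleph_2$ without adding a set along which all terms from $V$ converge. This rules out the usual way of increasing $\spl$: if $\cU$ is an ultrafilter in an intermediate model and $Y$ is almost contained in every member of $\cU$, then every term of that model converges along $Y$ to its iterated $\cU$-limit.

We will instead use ultrafilters that live one Cohen extension above the sets they measure. Their limits will be new Cohen reals, which code the next sequences whose limits have to be taken. Once chosen, these limits will be respected by all later ultrafilters. A set along which all terms from $V$ converge would then compute the Cohen reals one after another, including some that are added after it.

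Here are the details. We will have reals $v^\eta_i\in 2^\omega$ for $\eta<\omega_2$ and $i<\omega_1$, where the $v^0_i$ are in $V$ and, for $\eta\geq1$, the $v^\eta_i$ are Cohen reals added at step $\eta$. The phrase \emph{for almost all $i$} means for all $i$ in some club subset of $\omega_1$. Elementary submodels are always submodels of a sufficiently large $H(\theta)$.

In $V$, fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$ and a surjection $e_\eta:\omega_1\to\eta$ for each limit ordinal $\eta<\omega_2$. For $1\leq\eta<\omega_2$, $i<\omega_1$ and $n\in\omega$ fix ordinals $d(\eta,i,n)<\eta$ as follows. If $\eta=\zeta+1$, then $d(\eta,i,n)=\zeta$. If $\eta$ is a limit, then $(d(\eta,i,n))_{n\in\omega}$ is a nondecreasing cofinal sequence in the countable set $e_\eta[i]\cup\{0\}$.

Suppose that $\eta\geq 1$ and the reals $v^\xi_i$ are given for $\xi<\eta$. For $s\in2^{<\omega}$ and finite $a\subseteq[1,\eta)$ put
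\begin{align*}
A^\eta_i(s)&=\big\{n\in\omega: v_i^{d(\eta,i,n)}(\langle n,b\rangle)=s(b)\text{ for all }b<|s|\big\},\\
B^\eta_i(a,s)&=A^\eta_i(s)\cap\bigcap_{\xi\in a}A^\xi_i(v^\xi_i\res|s|).
\end{align*}
One should think of $b\mapsto v_i^{d(\eta,i,n)}(\langle n,b\rangle)$ as the $n$th point of a sequence in $2^\omega$ whose limit is going to be $v^\eta_i$. Then $A^\eta_i(s)$ records when this sequence visits the basic open set given by $s$.

A \emph{test} is a sequence $(F_n)_{n\in\omega}$ of finite subsets of $\omega$, of bounded size, such that $F_n\cap n=\emptyset$. A set $B$ \emph{passes} the test if $F_n\subseteq B$ for infinitely many $n$. We will maintain the following statement at stage $\eta$.
\begin{itemize}
\item[$(H_\eta)$] For every test, every finite $a\subseteq[1,\eta)$ and every $s\in2^{<\omega}$, the set $B^\eta_i(a,s)$ passes the test for almost all $i$.
\end{itemize}

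To start, enumerate the tests of $V$ in order type $\omega_1$. For a fixed test and a fixed $s$, the set $A^1_i(s)$ passes the test for comeager many choices of $v^0_i$. So we may choose $v^0_i$ such that all the sets $A^1_i(s)$ pass the first $i$ tests. Then $(H_1)$ holds in $V$.

The successor step has two parts. Let $\CC$ be the poset of finite partial functions from $\omega_1\times\omega$ to $2$. Given a filter $\cF$ containing the cofinite sets, a set is \emph{positive} if it meets every member of $\cF$. A partial function $f$ from $\omega$ to $[\omega]^{\leq k}$, where $k\in\omega$, is \emph{escaping} if
\[\{j\in\dom f: f(j)\cap m=\emptyset\}\]
is positive for every $m$. In particular, every test is escaping.

\begin{lemma}\label{l:filter}
Let $1\leq\eta<\omega_2$ and let $W$ be a ccc extension of $V$ that satisfies $\mathsf{CH}$ and $(H_\eta)$. Let $W'$ be obtained from $W$ by adding $(v^\eta_i)_{i<\omega_1}$ with $\CC$. Then in $W'$ there is a filter $\cF$, containing the cofinite sets, such that
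\begin{enumerate}
\item[(i)] $S\in\cF$ or $\omega\setminus S\in\cF$ for every $S\in\mathcal{P}(\omega)\cap W$,
\item[(ii)] for every escaping $f\in W'$, finite $a\subseteq[1,\eta]$ and $s\in2^{<\omega}$, the set
\[\{j\in\dom f: f(j)\subseteq B^{\eta+1}_i(a,s)\}\]
is positive for almost all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $a$ ranges over the finite subsets of $[1,\eta)$. It is enough to prove (ii) for the sets $a\cup\{\eta\}$. Put $S_i(a,l)=B^\eta_i(a,v^\eta_i\res l)$. Each of these sets belongs to $W$, they decrease as $a$ and $l$ grow, and
\begin{equation}\label{e:split}
B^{\eta+1}_i(a\cup\{\eta\},s)=S_i(a,|s|)\cap A^{\eta+1}_i(s).
\end{equation}

In $W$, fix a continuous increasing chain $(M_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels such that $M_\alpha\in M_{\alpha+1}$ and $M_0$ contains $\eta$, $d$ and $(v^\xi_i)_{\xi<\eta,i<\omega_1}$. By $\mathsf{CH}$, the union of the chain includes $\eta$ and all hereditarily countable sets of $W$. The ordinals $i_\alpha=M_\alpha\cap\omega_1$ form a club, and $i_\alpha$ lies in every club that belongs to $M_\alpha$. Hence, by $(H_\eta)$,
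\begin{equation}\label{e:pass}
B^\eta_{i_\alpha}(a,s)\text{ passes every test in }M_\alpha,\text{ for all }a\in M_\alpha\text{ and all }s.
\end{equation}

In $W'$ we construct an increasing sequence of nonprincipal ultrafilters $\cU_\alpha$ on the Boolean algebras $\mathcal{P}(\omega)\cap M_\alpha$. Choose $\cU_0$ arbitrarily and take unions at limits. Given $\cU_\alpha$, consider the sets
\[Z(g,a,l)=\{j\in\dom g: g(j)\subseteq S_{i_\alpha}(a,l)\},\]
where $g,a\in M_\alpha$, $l\in\omega$, and $g$ is escaping for the filter generated by $\cU_\alpha$. The last requirement says that $\{j\in\dom g:g(j)\cap m=\emptyset\}\in\cU_\alpha$ for all $m$. Each $Z(g,a,l)$ belongs to $M_{\alpha+1}$. These sets form a downward directed family, because the pointwise union of two such functions $g$, on the intersection of their domains, is another one.

Moreover, $Z(g,a,l)$ has infinite intersection with every $U\in\cU_\alpha$. Indeed, $M_\alpha$ contains a strictly increasing sequence of numbers $j_n\in U\cap\dom g$ with $g(j_n)\cap n=\emptyset$, and \eqref{e:pass} applies to the test $(g(j_n))_{n\in\omega}$. So we can choose $\cU_{\alpha+1}\supseteq\cU_\alpha$ containing all the sets $Z(g,a,l)$.

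Let $\cF$ be generated by $\cU=\bigcup_\alpha\cU_\alpha$. Then (i) holds, and for every escaping $g\in W$ and all $a$ and $l$,
\begin{equation}\label{e:ground}
\{j\in\dom g: g(j)\subseteq S_i(a,l)\}\in\cU\quad\text{for almost all }i.
\end{equation}

Now fix $a$, $s$ and an escaping $f\in W'$ with values of size at most $k$. For some $\gamma<\omega_1$ we have $f\in W[G]$, where $G$ is the generic filter on the countable poset $\CC_\gamma$ that adds $(v^\eta_i)_{i<\gamma}$. Let $\dot f\in W$ be a $\CC_\gamma$-name for $f$ that is forced to be a partial function into $[\omega]^{\leq k}$. For $r\in\CC_\gamma$ define a partial function $g_r\in W$ as follows. Among the sets $F$ such that some extension of $r$ forces $\dot f(j)=F$, let $g_r(j)$ be one that maximizes $\min(F\cup\{j\})$. If there is no such $F$, leave $g_r(j)$ undefined.

Suppose that $r\in G$. If $j\in\dom f$, $j\geq m$ and $f(j)\cap m=\emptyset$, then $g_r(j)$ is defined and disjoint from $m$. So $g_r$ is escaping. As $G$ is countable, \eqref{e:ground} shows that almost all $i\geq\gamma$ satisfy
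\begin{equation}\label{e:all}
\{j\in\dom g_r: g_r(j)\subseteq S_i(a,|s|)\}\in\cU\quad\text{for every }r\in G.
\end{equation}
Fix such an $i$, write $S=S_i(a,|s|)$, and let $U\in\cU$.

We claim that for every $m$ there is $j\in U\cap\dom f$ with $f(j)\subseteq S\setminus m$. Since $U$ and $S$ are in $W$, a failure of this for some $m$ would be forced by some $r\in G$. But $g_r$ is escaping and satisfies \eqref{e:all}, so there is $j\in U$ with $g_r(j)\subseteq S\setminus m$. Some extension of $r$ forces $\dot f(j)=g_r(j)$, a contradiction.

By the claim, every finite partial function from $\omega$ to $2$ extends to one, say $p$, with the following property: there is $j\in U\cap\dom f$ such that $f(j)\subseteq S$ and $p(\langle n,b\rangle)=s(b)$ for all $n\in f(j)$ and $b<|s|$. The set of such $p$ belongs to $W[G]$, and $v^\eta_i$ is a Cohen real over $W[G]$. Hence there is $j\in U\cap\dom f$ with $f(j)\subseteq S\cap A^{\eta+1}_i(s)$. Since $U\in\cU$ was arbitrary, \eqref{e:split} gives (ii).
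\end{proof}

The second part uses the Laver forcing $\LL(\cF)$. Its conditions are the trees $T\subseteq\omega^{<\omega}$ with a stem such that $\{j:\tau^\frown j\in T\}\in\cF$ for every $\tau\in T$ extending the stem. Conditions with the same stem are compatible. The generic real is dominating, and its range is infinite and almost contained in every member of $\cF$.

\begin{lemma}\label{l:laver}
In the situation of Lemma \ref{l:filter}, $\LL(\cF)$ forces $(H_{\eta+1})$ over $W'$.
\end{lemma}

\begin{proof}
Work in $W'$. Fix $a$, $s$, $k$ and a name $(\dot F_n)_{n\in\omega}$ for a test with sets of size at most $k$. Say that $\sigma\in\omega^{<\omega}$ \emph{favors} a statement if every condition with stem $\sigma$ has an extension forcing it. If the set of $j$ such that $\sigma^\frown j$ favors a statement is positive, then $\sigma$ favors it too.

Fix $n$ for the moment. Give $\sigma$ rank $0$ if it favors $\dot F_n=F$ for some $F$. Otherwise, the rank of $\sigma$ is the least $\alpha$ such that the set of $j$ for which $\sigma^\frown j$ has rank less than $\alpha$ is positive. Every $\sigma$ receives a rank. If not, there would be a condition with stem $\sigma$ in which no node extending $\sigma$ has a rank, whereas the stem of any extension deciding $\dot F_n$ has rank $0$.

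By recursion on the rank we define sets $R_n(\sigma)\subseteq\omega\setminus n$ of size at most $k$. If $\sigma$ has rank $0$, choose $R_n(\sigma)$ so that $\sigma$ favors $\dot F_n=R_n(\sigma)$. Otherwise let $R_n(\sigma)$ be a maximal set $R$ for which
\[X=\{j:\sigma^\frown j\text{ has smaller rank than }\sigma\text{ and }R\subseteq R_n(\sigma^\frown j)\}\]
is positive. For this $R$ and $j\in X$ put $f_{n,\sigma}(j)=R_n(\sigma^\frown j)\setminus R$. By maximality, no set of the form $\{j\in X:m\in f_{n,\sigma}(j)\}$ is positive. So $f_{n,\sigma}$ is escaping. For each $\sigma$, the sequence $(R_n(\sigma))_{n\in\omega}$ is a test, so it is escaping as well.

Almost all $i$ satisfy the conclusion of Lemma \ref{l:filter}(ii) for each of these countably many functions. Fix such an $i$ and let $B=B^{\eta+1}_i(a,s)$. Then
\[\sigma\text{ favors }\dot F_n\subseteq R_n(\sigma)\cup B\]
for all $n$ and $\sigma$. This is clear for rank $0$. For higher rank, the set of $j$ with $f_{n,\sigma}(j)\subseteq B$ is positive. Each such $j$ satisfies $R_n(\sigma^\frown j)\subseteq R_n(\sigma)\cup B$, so by induction $\sigma^\frown j$ favors the displayed inclusion.

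Finally, take any condition, with stem $\sigma$. There are arbitrarily large $n$ with $R_n(\sigma)\subseteq B$, and for each of them some extension forces $\dot F_n\subseteq B$. So $B$ is forced to pass the test.
\end{proof}

Define a finite support iteration $(\PP_\eta)_{1\leq\eta\leq\omega_2}$, with generic extensions $V_\eta$, by letting $\PP_1$ be trivial and
\[\PP_{\eta+1}=\PP_\eta*\CC*\LL(\dot\cF_\eta).\]
Here $\CC$ adds $(v^\eta_i)_{i<\omega_1}$, and $\dot\cF_\eta$ names a filter given by Lemma \ref{l:filter} for $W=V_\eta$. The iterands are ccc and of size $\aleph_1$, so $\mathsf{CH}$ holds in $V_\eta$ for $\eta<\omega_2$. We restrict to the dense set of conditions whose $\CC$-coordinates are actual finite functions. Lemma \ref{l:laver} and the next lemma show by induction that $(H_\eta)$ holds in $V_\eta$ for $1\leq\eta<\omega_2$, so the construction can always be continued.

\begin{lemma}\label{l:limit}
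Let $\lambda<\omega_2$ be a limit ordinal. If $\PP_\eta$ forces $(H_\eta)$ whenever $1\leq\eta<\lambda$, then $\PP_\lambda$ forces $(H_\lambda)$.
\end{lemma}

\begin{proof}
Fix $a$, $s$, $k$ and a $\PP_\lambda$-name $(\dot F_n)_{n\in\omega}$ for a test with sets of size at most $k$. In $V$, let $M$ be a countable elementary submodel containing these objects, $e_\lambda$, $d$, $(v^0_i)_{i<\omega_1}$ and the iteration up to $\lambda$. Put $i=M\cap\omega_1$ and $\delta=\sup(M\cap\lambda)$. Almost all $i$ arise in this way, so it is enough to show that $B^\lambda_i(a,s)$ is forced to pass the test. Since $e_\lambda[i]=M\cap\lambda$, the ordinals $d(\lambda,i,n)$ lie below $\delta$ and converge to it.

Let $p\in\PP_\lambda$ and $n_0\in\omega$. Choose $\eta\in M\cap[1,\lambda)$ with $a\subseteq\eta$ and $p\res\delta\in\PP_\eta$. Let $G\subseteq\PP_\eta$ be generic over $V$ with $p\res\delta\in G$. Then $M[G]$ is an elementary submodel in $V[G]$, and $M[G]\cap V=M$ by the ccc. In $M[G]$ choose sequences $(q_n)_{n\in\omega}$ and $(E_n)_{n\in\omega}$ such that
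\[q_n\in\PP_\lambda,\qquad q_n\res\eta\in G,\qquad q_n\Vdash\dot F_n=E_n.\]
Then $(E_n)_{n\in\omega}$ is a test in $M[G]$, and $M[G]\cap\omega_1=i$. By $(H_\eta)$ and elementarity, infinitely many $n$ satisfy
\begin{equation}\label{e:old}
E_n\subseteq\bigcap_{\xi\in a}A^\xi_i(v^\xi_i\res|s|).
\end{equation}
Fix such an $n\geq n_0$ with $d(\lambda,i,n)\geq\eta$. As $E_n\cap n=\emptyset$, we have $\eta\leq d(\lambda,i,m)<\delta$ for every $m\in E_n$.

The condition $q_n$ belongs to $M$. So its support lies below $\delta$, and its $\CC$-coordinates specify no bit of any real $v^\xi_i$ with our lower index $i$. By enlarging finitely many $\CC$-coordinates in $[\eta,\delta)$, we obtain $q\leq q_n$ that forces
\[v_i^{d(\lambda,i,m)}(\langle m,b\rangle)=s(b)\quad\text{for all }m\in E_n\text{ and }b<|s|,\]
that is, $E_n\subseteq A^\lambda_i(s)$. Note that $q\res\eta=q_n\res\eta\in G$. Take $p'\in G$ that extends $p\res\delta$ and $q\res\eta$ and forces \eqref{e:old}. Then $p'\cup q\res[\eta,\delta)$ is a condition in $\PP_\delta$ that forces $\dot F_n\subseteq B^\lambda_i(a,s)$. It extends $p\res\delta$, so it is compatible with $p$.
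\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We use the model $V_{\omega_2}$, in which $\mathfrak{c}=\aleph_2$. Step $\eta$ adds a real dominating $V_\eta$ and, by Lemma \ref{l:filter}(i), an infinite set that is not split by any set from $V_\eta$. Any $\aleph_1$ reals lie in some $V_\eta$ with $\eta<\omega_2$, so $\bb=\spl=\aleph_2$.

In $V$, define terms by recursion on $\eta<\omega_2$:
\[t^0_{i,b}=v^0_i(b),\qquad t^\eta_{i,b}=\Big(t^{d(\eta,i,n)}_{i,\langle n,b\rangle}\Big)_{n\in\omega}.\]
By Lemma \ref{l:terms} it remains to show that, for $1\leq\eta<\omega_2$,
\begin{equation}\label{e:diverge}
\text{if }Y\in[\omega]^\omega\cap V_\eta,\text{ then some }t^\eta_{i,0}\text{ does not converge along }Y.
\end{equation}

In $V_\eta$, take a countable elementary submodel $M$ containing $Y$, $\eta$, $d$, the sequence of the maps $e_\xi$, and $(v^\xi_i)_{\xi<\eta,i<\omega_1}$. Let $i=M\cap\omega_1$. Note that $d(\xi,i,n)\in M$ whenever $\xi\in M\cap[1,\eta]$. Apply $(H_\eta)$ to the test that lists the singletons of $Y$ in increasing order. By elementarity, $Y$ has infinite intersection with $A^\eta_i(s)$ for every $s$, and with $A^\xi_i(v^\xi_i\res l)$ for every $\xi\in M\cap[1,\eta)$ and every $l$.

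We claim that if $\xi\in M\cap\eta$ and $t^\xi_{i,b}$ converges along $Y$, then its value is $v^\xi_i(b)$. This is trivial for $\xi=0$. For $\xi>0$, induction gives
\[\val_Y(t^\xi_{i,b})=\lim_{n\in Y}v_i^{d(\xi,i,n)}(\langle n,b\rangle).\]
The expression under the limit equals $v^\xi_i(b)$ for all $n$ in the infinite set $Y\cap A^\xi_i(v^\xi_i\res(b+1))$, which proves the claim.

If $t^\eta_{i,0}$ converged along $Y$, then by the claim $v_i^{d(\eta,i,n)}(\langle n,0\rangle)$ would be eventually constant on $Y$. But it takes both values infinitely often on $Y$, since $Y\cap A^\eta_i(s)$ is infinite for both sequences $s$ of length one.
\end{proof}

The rank analysis in Lemma \ref{l:laver} goes back to Baumgartner and Dordal \cite{bd}, and its use with $\LL(\cF)$ to preserve hitting properties follows Brendle and Hru\v s\'ak \cite{bh}. The consistency of the weaker inequality $\hh<\min\{\bb,\spl\}$ is due to Shelah \cite{shelah}. The additional ingredient here is the system of prescribed limits, which lets a fixed family of $\aleph_1$ clopen partitions witness the inequality.

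We turn to two applications. A set $\mathcal{X}\subseteq[\omega]^\omega$ is \emph{Ramsey} if $[Y]^\omega$ is contained in $\mathcal{X}$ or disjoint from it for some infinite $Y$. Judah and Shelah \cite{js} proved that the Ramsey property for all $\boldsymbol{\Delta}^1_2$ sets is equivalent to the Ramsey property for all $\boldsymbol{\Sigma}^1_2$ sets, and characterized it by a self-referential condition. For every real $r$ there must be a set that is generic over the model obtained from $L[r]$ by adjoining the filter which that same set determines. The next result shows that this cannot be replaced by the existence of sets almost homogeneous for all finite-dimensional colorings in $L[r]$, nor by the existence of dominating and unsplit reals over every $L[r]$. Both of these follow from $\bb=\spl=\aleph_2$.

\begin{corollary}\label{c:delta}
It is consistent that $\bb=\spl=\aleph_2$ and some $\Delta^1_2$ set is not Ramsey.
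\end{corollary}

\begin{proof}
Carry out the construction over $V=L$. For $Y\in[\omega]^\omega$, let $t=(t_n)_{n\in\omega}$ be the $<_L$-least term in $L$ that does not converge along $Y$. The terms $t_n$ precede $t$ in $<_L$, so they converge along $Y$, and
\[S(Y)=\{n:\val_Y(t_n)=1\}\]
splits $Y$. Let $\mathcal{X}=\{Y:\min Y\in S(Y)\}$. Since $S(Y)$ is unaffected by finite changes of $Y$, every $Y$ has a tail in $\mathcal{X}$ and a tail outside $\mathcal{X}$. So $\mathcal{X}$ is not Ramsey.

Terms, their values and $<_L$ are absolute for transitive models of $\mathsf{ZFC}^-$. Hence $Y\in\mathcal{X}$ if and only if there is a countable $\alpha$ such that $L_\alpha[Y]$ satisfies $\mathsf{ZFC}^-$ and the statement ``$S(Y)$ is defined and contains $\min Y$''. This is a $\Sigma^1_2$ condition, and the complement of $\mathcal{X}$ has a similar description.
\end{proof}

The finite stages of the iteration separate the dimensions in Ramsey's theorem from one another. For a comparison of these dimensions by Borel--Tukey morphisms, see Goto \cite{goto}.

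\begin{corollary}\label{c:finite}
Assume $\mathsf{CH}$ and let $n\geq 2$. Some ccc extension contains a set that is almost homogeneous for all ground model colorings $[\omega]^n\to2$, but no such set for the colorings $[\omega]^{n+1}\to 2$.
\end{corollary}

\begin{proof}
Take $V_{n+1}$. The partitions given by $t^{n+1}_{i,0}$ and its subterms depend only on the first $n+1$ elements of a set. So the negative assertion follows from \eqref{e:diverge} and Lemma \ref{l:terms}(a).

For the positive one, choose infinite sets $Y_1\supseteq\dots\supseteq Y_n$ such that $Y_k\in V_{k+1}$ is not split by any set from $V_k$. Let $c:[\omega]^n\to2$ be in $V$. By downward recursion, extend $c$ to sets $s$ of size less than $n$ by $c(s)=\lim_{m\in Y_{n-|s|}}c(s\cup\{m\})$. These limits exist, because the restriction of $c$ to sets of size $n-k+1$ lies in $V_k$. The thresholds at which the limits are reached, for all nonempty $s$, form a function in $V_n$. Using a real that dominates $V_n$, we find one infinite $Z\subseteq Y_n$ with the following property for every $c$: for all sufficiently large $z\in Z$, the next element of $Z$ exceeds the thresholds of all nonempty $s\subseteq z+1$. Then $c(s)=c(\{\min s\})=c(\emptyset)$ for all $n$-element subsets $s$ of a tail of $Z$.
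\end{proof}

Lastly, we show in $\mathsf{ZFC}$ that the passage to clopen partitions and iterated limits lost nothing, and that the inequality of Theorem \ref{t:main} can hold only when $\hh=\aleph_1$.

\begin{proposition}\label{p:zfc}
The following are equivalent for an uncountable cardinal $\kappa$.
\begin{enumerate}
\item[(a)] $\kappa<\min\{\han,\spl\}$.
\item[(b)] Any $\kappa$ clopen partitions have a common almost homogeneous set.
\item[(c)] $\kappa<\bb$, and any $\kappa$ terms converge along a common infinite set.
\end{enumerate}
If $\hh>\aleph_1$, they are also equivalent to $\kappa<\min\{\bb,\spl\}$.
\end{proposition}

\begin{proof}
Lemma \ref{l:terms}(b) shows that (a) implies (b). Lemma \ref{l:terms}(a) and the theorem of Blass quoted above show that (b) implies (c).

Assume (c). Applying it to sequences of zeros and ones gives $\kappa<\spl$. By \cite{gv}, every tall analytic ideal contains a closed tall family $K$, which we may take to be closed under subsets. It is enough to find, for any $\kappa$ such families, an infinite set that has a tail in each of them. Indeed, we can then apply this to the restrictions of the families to any infinite set, identified with $\omega$.

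Given $K$, define terms $u_\alpha(s)$ for $\alpha<\omega_1$ and $s\in[\omega]^{<\omega}$. If $s\notin K$, let $u_\alpha(s)=1$. If $s\in K$, let
\[u_0(s)=0,\qquad u_{\alpha+1}(s)=\big(u_\alpha(s\cup\{n\})\big)_{n\in\omega},\qquad u_\lambda(s)=\big(u_{\lambda_n}(s)\big)_{n\in\omega},\]
where $(\lambda_n)_{n\in\omega}$ increases to the limit ordinal $\lambda$. Our $\kappa$ families give at most $\kappa$ terms in total, so all of them converge along some $X$.

Fix one $K$ and let $C_\alpha=\{s:\val_X(u_\alpha(s))=1\}$. Then $C_0=[\omega]^{<\omega}\setminus K$ and
\[C_{\alpha+1}=C_0\cup\{s: s\cup\{n\}\in C_\alpha\text{ for all but finitely many }n\in X\}.\]
By induction, the sets $C_\alpha$ increase and are continuous at limits. So they stabilize at a countable stage, with final value $C$. If $s\in C\setminus C_0$, then for all sufficiently large $n\in X$ the set $s\cup\{n\}$ enters $C$ at an earlier stage than $s$. If $s\notin C$, then convergence of the terms shows that $s\cup\{n\}\notin C$ for all sufficiently large $n\in X$. Choose an increasing $h_K\in\omega^\omega$ such that $n\geq h_K(m)$ is sufficiently large, in this sense, for every $s\subseteq m+1$.

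Suppose that $Z=\{z_0<z_1<\cdots\}\subseteq X$ satisfies $z_0\geq h_K(0)$ and $z_{j+1}\geq h_K(z_j)$ for all $j$. If $\emptyset\in C$, then every infinite subset of $Z$ has an initial segment outside $K$, contrary to the tallness of $K$. So $\emptyset\notin C$. Then no finite subset of $Z$ is in $C$, and $Z\in K$ because $K$ is closed. Since $\kappa<\bb$, a single infinite subset of $X$ has such a tail for each of our families $K$. This proves (a).

Conditions (a) and (c) together give $\kappa<\min\{\bb,\spl\}$. Conversely, assume this inequality and $\hh>\aleph_1$. Let $T$ be a set of $\kappa$ terms, which we may take to be closed under subterms. For $\alpha<\omega_1$, let $D_\alpha$ consist of the infinite sets along which all terms in $T$ of rank less than $\alpha$ converge. Each $D_\alpha$ is open in $([\omega]^\omega,\subseteq^*)$. It is also dense, by induction: at successor steps we use $\kappa<\spl$, and at limit steps we take a pseudo-intersection of a decreasing sequence. As $\hh>\aleph_1$, some set belongs to every $D_\alpha$, and (c) follows.
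\end{proof}

Our construction is tied to $\aleph_2$, since along a single set the $\aleph_1$ terms of $V$ can compute only $\aleph_1$ of the prescribed limits. We do not know whether $\han=\aleph_1$ is consistent with $\min\{\bb,\spl\}>\aleph_2$.

\end{document}
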